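\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M^n_{\rm sym}}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathrm E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
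\numberwithin{equation}{section}

\title[Slow loading in undamped perfect plasticity]{The slow loading limit and trapped vibrations in undamped perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of dynamic perfect plasticity under infinitely slow loading, with no viscosity and no hardening. If the body starts from equilibrium, the stress converges uniformly in time to the quasistatic Prandtl--Reuss stress. This holds under a safe load condition for general convex elasticity sets, on Lipschitz domains with mixed boundary conditions. For a class of yield criteria containing those of von Mises and Tresca, we identify the limit for all initial data of finite energy. After an initial layer, the solution is a slowly modulated elastic vibration, and the modulation solves a sweeping process driven by the dynamic shakedown set. In a fully clamped body the quasistatic model is the correct limit for all data if and only if no elastic mode has bounded deviatoric stress. In particular, it fails for some data in every smooth clamped body.
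\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is an elastic--perfectly plastic body whose loads vary slowly in comparison with its natural periods. Let $\Omega\subset\R^n$ be the region occupied by the body, and let its boundary be divided into two parts $\Gamma_D$ and $\Gamma_N$. Suppose that the loads vary on a time scale $1/\e$, and measure time on that scale. At small strains, the displacement $u$, the stress $\sigma$ and the plastic strain $p$ then obey
\begin{subequations}\label{eq:model}
\begin{gather}
\e^2\ddot u-\dv\sigma=f,\qquad \E u=\CC^{-1}\sigma+p\qquad\text{in }\Omega\times(0,T),\\
\sigma\in K,\qquad \dot p:(\xi-\sigma)\le0\quad\text{for all }\xi\in K,\label{eq:flow}\\
u=w\quad\text{on }\Gamma_D,\qquad \sigma\nu=g\quad\text{on }\Gamma_N .
\end{gather}
\end{subequations}
Here $\E u$ is the symmetric gradient, $\CC$ is the elasticity tensor, and $K$ is the closed convex set of admissible stresses. Plastic slip may occur on $\Gamma_D$, so the Dirichlet condition is meant in a relaxed sense.

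Setting $\e=0$ gives the quasistatic Prandtl--Reuss model, whose theory is developed in \cite{DL,Jo,Su,DDM}. For fixed $\e>0$, existence and uniqueness are studied in \cite{DL,AL,BMo,BC,BL}. Our question is whether the solutions of \eqref{eq:model} converge to the quasistatic ones as $\e\to0$ and, when they do not, what their limit is.

Dal Maso and Scala \cite{DS} obtained quasistatic perfect plasticity as the slow loading limit of a dynamic model with viscoelastic and viscoplastic damping, and Rossi \cite{Ro} treated a thermoviscoplastic model. Undamped systems with hardening were considered in \cite{MMP,MPM}, and convex systems in finite dimension in \cite{GR}. On the other hand, the quasistatic limit is known to fail for an undamped debonding model \cite{LN}. To our knowledge, the question has remained open for \eqref{eq:model} itself.

The obstacle is that \eqref{eq:model} dissipates nothing while the stress is inside $K$. A vibration that fits into $K$ may last forever, and it performs a number of oscillations of order $1/\e$ during the loading. Such vibrations can be produced by an initial velocity or by switching on a load suddenly. To describe them, fix a stress field $\varrho(t)$ in equilibrium with the loads, and put
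$$U_\e=\big(\e(\dot u_\e-\dot w),\,\sigma_\e-\varrho\big).$$
Let $S(s)$ be the unitary group of linear elastodynamics, acting on pairs of velocity and stress. We call \emph{shakedown set} the closed convex set
$$\C(t)=\big\{W:\ \varrho(t)+\text{(stress component of $S(s)W$)}\in K\ \text{ for all }s\in\R\big\},$$
since elastic motions of this kind underlie the dynamic shakedown theorem of Ceradini \cite{Ce}. Under a safe load condition, we prove the following.
\begin{enumerate}
\item Suppose that $K$ is compact, or is a cylinder with compact deviatoric section. For all initial data of finite energy,
\begin{equation}\label{eq:intro}
U_\e(t)-S(t/\e)W(t)\to0,\qquad\text{where}\qquad \dot W+N_{\C(t)}(W)\ni G .
\end{equation}
The convergence holds in the energy norm, locally uniformly in $(0,T]$. The forcing $G$ is given by the loads, and $W(0)$ is determined by an initial layer (Theorem~\ref{thm:main}).
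\item For general $K$, the energy distance between $U_\e$ and any quasistatic evolution does not exceed its initial value in the limit $\e\to0$. In particular, a body which starts from equilibrium follows the Prandtl--Reuss model (Theorem~\ref{thm:prepared}).
\item For $K$ as in (1), the Prandtl--Reuss model is the limit for all data if no elastic mode has bounded (deviatoric) stress. For a fully clamped body this condition is also necessary (Theorem~\ref{thm:criterion}). The condition fails for all smooth clamped bodies, and it holds for a ball clamped on a suitable part of its boundary.
\end{enumerate}
The limit model \eqref{eq:intro} is rate independent, but its state consists of the mean stress together with the vibration. For an isotropic von Mises material, the mean stress lies strictly below the yield limit almost everywhere as long as the vibration survives. Thus \eqref{eq:intro} is a precise form of the stress superposition mechanism proposed in \cite{NB} for the softening of vibrated metals observed in \cite{BlL}. For other sets $K$, such as the Drucker--Prager cone, we prove \eqref{eq:intro} only when the initial state belongs to $\C(0)$.

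\medskip

We now describe the proof. The plastic strain is only a measure, and its product with a square integrable stress is delicate, especially at the boundary. We never form this product. As in \cite{BMi,BC}, the flow rule is expressed through the energy balance and through inequalities tested with admissible stresses; see also the entropy formulation of \cite{DLS}. The tests that we use are the modulated elastic motions $S(t/\e)W(t)$, for which the terms of order $1/\e$ cancel. Factoring out the fast group is Schochet's filtering method \cite{Sc}, which was combined with relative energy estimates in \cite{Ma}.

Two points then have to be settled. First, $U_\e(t)$ satisfies the yield condition only at the current instant, whereas $\C(t)$ constrains a whole orbit. The total dissipation is bounded, so it vanishes on almost every time window of length $O(\e)$. On such a window the motion is asymptotically elastic, and this gives the stronger constraint. The argument needs no regularity of the elastic modes, whose stress may be unbounded.

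Second, the initial layer must converge in norm, since any energy escaping to high frequencies would still interact with the yield condition. The classical theory of contraction semigroups \cite{DaS} assumes that orbits are compact, and the available bounds do not give this. We obtain the convergence of the stress from a weak type $(1,1)$ estimate, and then that of the velocity from a virial identity.

\medskip

Section~\ref{sec:prelim} collects the background material. Section~\ref{sec:model} contains the hypotheses and the limit model. In Section~\ref{sec:dyn} we define dynamic solutions of finite energy and prove that they exist and are unique. The limit $\e\to0$ is carried out in Section~\ref{sec:limit}, and it is compared with the quasistatic model in Section~\ref{sec:qs}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Linear algebra}

The space $\M$ of symmetric $n\times n$ matrices carries the product $\xi:\xi'=\tr(\xi\xi')$. The deviator of $\xi$ is $\xi-\frac1n(\tr\xi)\mathrm I$, and $a\odot b$ is the symmetric part of $a\otimes b$. For a function $h$ of time we write $[h]_s^t=h(t)-h(s)$. The elasticity tensor $\CC$ is a fixed symmetric positive definite operator on $\M$.

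\subsection{Convex analysis}\label{sub:convex}

If $C$ is a closed convex subset of a Hilbert space $H$ and $x\in C$, then $N_C(x)$ is the set of all $y$ such that $\langle y,z-x\rangle\le0$ for every $z\in C$. We use two classical results.

The first is due to Moreau \cite{Mo}. Let $C(t)$, $0\le t\le T$, be nonempty closed convex sets, and suppose that the Hausdorff distance between $C(s)$ and $C(t)$ is at most $|a(t)-a(s)|$, with $a$ absolutely continuous. For $x_0\in C(0)$ and $G\in L^1(0,T;H)$, there is a unique $x\in W^{1,1}(0,T;H)$ such that $x(0)=x_0$, $x(t)\in C(t)$ for all $t$, and $G-\dot x\in N_{C(t)}(x)$ a.e. The case $G\ne0$ reduces to $G=0$ by translating the sets.

The second can be found in \cite[Chapter III]{Br}. Let $\B$ be maximal monotone on $H$. For $U_0\in\dom\B$ and $F\in W^{1,1}(0,T;H)$, the problem $\dot U+\B U\ni F$, $U(0)=U_0$, has a unique Lipschitz solution. If $F=0$, this solution is Lipschitz on $[0,\infty)$. Two solutions satisfy
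$$\|U_1(t)-U_2(t)\|\le\|U_1(0)-U_2(0)\|+\int_0^t\|F_1-F_2\|\dd r,$$
so the solution map extends continuously to $U_0\in\overline{\dom\B}$ and $F\in L^1(0,T;H)$.

\subsection{Functional spaces}\label{sub:spaces}

Throughout, $\Omega$ is a bounded connected Lipschitz open set and $\Gamma_D$ is a nonempty relatively open subset of $\partial\Omega$. We write $L^2$ for $L^2(\Omega;\R^n)$ with its usual scalar product, and $X$ for $L^2(\Omega;\M)$ with the product
$$\langle\tau,\eta\rangle=\int_\Omega\CC^{-1}\tau:\eta\dd x .$$
The energy space is $H=L^2\times X$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to any of these three spaces. Set
\begin{align*}
H^1_D&=\{z\in H^1(\Omega;\R^n):\ z=0\text{ on }\Gamma_D\},\\
\Sigma&=\{\eta\in X:\ \dv\eta\in L^2,\ \langle\eta,\CC\E z\rangle+\langle\dv\eta,z\rangle=0\ \text{ for all }z\in H^1_D\}.
\end{align*}
With the graph norm, $\Sigma$ is a Hilbert space. Its elements are the stresses with no traction on $\Gamma_N=\partial\Omega\setminus\Gamma_D$. We denote by $\Sigma_0$ the subspace on which $\dv\eta=0$, and by $\Sigma_c$ the subspace of fields which are smooth on $\overline\Omega$ and have compact support in $\Omega\cup\Gamma_D$.

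Let $1<q<\infty$. By the lemma of Ne\v cas (see \cite{AG}), a distribution $\pi$ on $\Omega$ with $\nabla\pi\in W^{-1,q}$ belongs to $L^q$, and
\begin{equation}\label{eq:necas}
\|\pi\|_{L^q}\le C\big(\|\nabla\pi\|_{W^{-1,q}}+\|\pi\|_{L^1}\big).
\end{equation}
This implies Korn's theorem: a vector field $z$ with $\E z\in L^q$ belongs to $W^{1,q}$.

The space $BD(\Omega)$ consists of the integrable fields $y$ for which $\E y$ is a bounded measure. It embeds continuously in $L^{n/(n-1)}$ and compactly in $L^1$. The $L^1$ distance from $y$ to the rigid displacements is at most $C|\E y|(\Omega)$. There is a bounded trace operator into $L^1(\partial\Omega)$, for which Green's formula holds. See \cite{Te,Bab}. These facts imply
\begin{equation}\label{eq:BD}
\|y\|_{BD}\le C\big(|\E y|(\Omega)+\|y\|_{L^1(\Gamma_D)}\big).
\end{equation}

\begin{lemma}\label{lem:core}
The space $\Sigma_c$ is dense in $\Sigma$.
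\end{lemma}

\begin{proof}
A continuous functional on $\Sigma$ has the form $\eta\mapsto\int_\Omega(e:\eta+z\cdot\dv\eta)\dd x$, with $e\in X$ and $z\in L^2$. Suppose that it vanishes on $\Sigma_c$. Fields supported in $\Omega$ give $\E z=e$, so $z\in H^1$. Green's formula then gives $z\odot\nu=0$ on $\Gamma_D$, that is, $z\in H^1_D$. Hence the functional vanishes on $\Sigma$.
\end{proof}

\subsection{The elastic group}

The operator $\CC\E\colon H^1_D\subset L^2\to X$ is closed by Korn's inequality, and its adjoint is $-\dv$ with domain $\Sigma$. Therefore
$$\A(z,\eta)=(\dv\eta,\CC\E z),\qquad\dom\A=H^1_D\times\Sigma,$$
is skew-adjoint on $H$ and generates a unitary group $S(s)$. Its kernel is $H_0=\{0\}\times\Sigma_0$. We denote by $P_0$ the orthogonal projection onto $H_0$, and we put $Z^\perp=Z-P_0Z$.

A \emph{mode} of frequency $\omega>0$ is a nonzero field $\phi\in H^1_D$ such that $\CC\E\phi\in\Sigma$ and $\dv\CC\E\phi=-\omega^2\phi$. Modes are real analytic in $\Omega$, since they solve an elliptic system with constant coefficients. By the theorems of Korn and Rellich, $L^2$ has an orthonormal basis of modes $\phi_j$. The space $H_0^\perp$ is the orthogonal sum of the planes spanned by $(\phi_j,0)$ and $(0,\CC\E\phi_j)$, and $S(s)$ rotates the $j$th plane by the angle $\omega_js$. It follows that every orbit of $S$ is relatively compact, and that $\frac1L\int_0^LS(s)Z\dd s\to P_0Z$ as $L\to\infty$. Compactness of the orbits has two consequences:
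\begin{gather}
\text{for every $Z\in H$ there are $s_k\to+\infty$ such that $S(s_k)Z\to Z$;}\label{eq:recur}\\
\text{if $Z_k\weak0$, then $S(a_k)Z_k\weak0$ for every real sequence $(a_k)$.}\label{eq:weaknull}
\end{gather}

\section{Description of the model}\label{sec:model}

\subsection{Hypotheses}

The following assumptions are in force from now on.

\medskip
\noindent$(H_1)$ \textbf{Geometry and elasticity.} The sets $\Omega$, $\Gamma_D$ and the tensor $\CC$ are as in Section~\ref{sec:prelim}.

\medskip
\noindent$(H_2)$ \textbf{Yield condition.} The set $K\subset\M$ is closed and convex, and $0$ is an interior point. The symbol $Q$ denotes either the identity of $\M$ or the projection onto deviators. The second choice is allowed only if $n\ge2$ and $K+\R\mathrm I=K$.

\medskip
\noindent$(H_3)$ \textbf{Forces.} Fix $\alpha>0$, and call a field $\varrho\in X$ \emph{safe} if $\varrho+\xi\in K$ a.e.\ whenever $|\xi|\le\alpha$. The forces are $f=-\dv\varrho$ and $g=\varrho\nu$, where $\varrho\in W^{1,1}(0,T;X)$. For every $t$, the field $\varrho(t)$ is safe and $\dv\varrho(t)\in L^2$. There is an absolutely continuous function $m$ such that
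$$\|Q\varrho(t)-Q\varrho(s)\|_{L^\infty}\le m(t)-m(s)\qquad\text{for }s\le t .$$

\medskip
\noindent$(H_4)$ \textbf{Boundary displacement.} We have $w\in W^{1,1}(0,T;H^1(\Omega;\R^n))\cap W^{2,1}(0,T;L^2)$.

\medskip
Some statements require in addition that $QK$ be bounded, and we say so each time. This holds for compact sets $K$ and for the criteria of von Mises and Tresca.

For a safe field $\varrho$, let $\K_\varrho=\{\tau\in X:\ \varrho+\tau\in K\text{ a.e.}\}$. This closed convex set contains every $\tau$ with $\|Q\tau\|_{L^\infty}\le\alpha$. We write $\K(t)=\K_{\varrho(t)}$.

\begin{lemma}\label{lem:scale}
Let $\varrho_1$ and $\varrho_2$ be safe, with $\|Q\varrho_1-Q\varrho_2\|_{L^\infty}\le\beta$, and let $\theta=\alpha/(\alpha+\beta)$. Then $\theta\K_{\varrho_2}\subset\K_{\varrho_1}$.
\end{lemma}

\begin{proof}
The case $\beta=0$ is clear. If $\beta>0$ and $\tau\in\K_{\varrho_2}$, then
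$$\varrho_1+\theta\tau=\theta(\varrho_2+\tau)+(1-\theta)\Big(\varrho_1+\frac\alpha\beta(\varrho_1-\varrho_2)\Big)$$
is a.e.\ a convex combination of two points of $K$.
\end{proof}

\subsection{The dynamic problem as a first order system}

In the unknowns $v=\e(\dot u-\dot w)$ and $\tau=\sigma-\varrho$, the system \eqref{eq:model} reads
\begin{equation}\label{eq:first}
\dot v=\e^{-1}\dv\tau+F',\qquad\dot\tau=\e^{-1}\CC\E v+F''-\CC\dot p,
\end{equation}
where $F=(F',F'')$ is equal to
$$F_\e=(-\e\ddot w,\ \CC\E\dot w-\dot\varrho)\in L^1(0,T;H).$$
We use this notation for $\e=0$ as well. Eliminating $\dot p$ from \eqref{eq:flow} and integrating by parts leads to the classical variational inequality (see \cite{DL})
\begin{equation}\label{eq:VI}
\langle F''-\dot\tau,\eta-\tau\rangle\le\e^{-1}\langle v,\dv(\eta-\tau)\rangle\qquad\text{for all }\eta\in\Sigma\cap\K(t).
\end{equation}
It contains both the flow rule and the relaxed Dirichlet condition.

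\subsection{The limit models}

The stress formulation of the quasistatic problem is the following \cite{DL,Jo}.

\begin{definition}\label{def:qs}
A \emph{quasistatic stress evolution} is a function $\sigma=\varrho+\tau\in W^{1,1}(0,T;X)$ such that $\tau(t)\in\Sigma_0\cap\K(t)$ for all $t$ and, for a.e.\ $t$,
$$\langle\dot\sigma-\CC\E\dot w,\eta-\tau\rangle\ge0\qquad\text{for all }\eta\in\Sigma_0\cap\K(t).$$
\end{definition}

The distance between two such evolutions is nonincreasing, so each is determined by its initial value. To take vibrations into account, we introduce the shakedown set
$$\C(t)=\{Z\in H:\ S(s)Z\in L^2\times\K(t)\ \text{ for all }s\in\R\}.$$
It is closed, convex and invariant under $S$, and it contains $0$. Averaging along orbits shows that $P_0\C(t)\subset\C(t)$. With $G=P_0F_0$, the limit problem is to find $W\in W^{1,1}(0,T;H)$ such that
\begin{equation}\label{eq:sweep}
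W(t)\in\C(t)\ \text{ for all }t,\qquad G(t)-\dot W(t)\in N_{\C(t)}(W(t))\ \text{ for a.e. }t .
\end{equation}
The \emph{mean stress} $\bar\sigma$ of $W$ is defined by $P_0W=(0,\bar\sigma-\varrho)$, and $W^\perp$ is the \emph{vibration}.

\begin{proposition}\label{prop:sweep}
For every $W_0\in\C(0)$, problem \eqref{eq:sweep} has a unique solution with $W(0)=W_0$. The function $\|W^\perp\|$ is nonincreasing. The solutions with $W_0\in H_0$ are exactly the functions $(0,\sigma-\varrho)$, where $\sigma$ is a quasistatic stress evolution.
\end{proposition}

\begin{proof}
Uniqueness follows from the monotonicity of the normal cone. Take $R>\|W_0\|+\|G\|_{L^1}$, and let $\C_R(t)$ be the intersection of $\C(t)$ with the closed ball of radius $R$ about $0$. By Lemma~\ref{lem:scale}, the Hausdorff distance between $\C_R(s)$ and $\C_R(t)$ is at most $R|m(t)-m(s)|/\alpha$. Moreau's theorem gives a solution $W$ for the sets $\C_R(t)$. These sets contain $0$, so $\langle\dot W,W\rangle\le\langle G,W\rangle$ and $\|W\|<R$. Thus $W$ solves \eqref{eq:sweep}.

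Since $P_0W(t)\in\C(t)$ and $G(t)\in H_0$,
$$\frac12\frac{\mathrm d}{\mathrm dt}\|W^\perp\|^2=\langle G-\dot W,P_0W-W\rangle\le0 .$$
Hence a solution which starts in $H_0$ stays there. As $\C(t)\cap H_0=\{0\}\times(\Sigma_0\cap\K(t))$, its mean stress satisfies Definition~\ref{def:qs}. By uniqueness, every quasistatic stress evolution arises in this way.
\end{proof}

\section{Dynamic solutions}\label{sec:dyn}

\subsection{Definition and well-posedness}

In this section, \emph{data} means a pair $(\varrho,F)$ with $\varrho$ as in $(H_3)$ and $F\in L^1(0,T;H)$. Let $\T(s,t)=W^{1,1}(s,t;X)\cap L^1(s,t;\Sigma)$. Given $U=(v,\tau)$ and $\eta\in\T(s,t)$, define
\begin{align}
\PP_s^t(\eta)&=\int_s^t\Big(\langle\tau,\dot\eta\rangle+\langle F'',\eta\rangle-\e^{-1}\langle v,\dv\eta\rangle\Big)\dd r-\big[\langle\tau,\eta\rangle\big]_s^t,\label{eq:P}\\
D(t)&=\frac12\|U(0)\|^2-\frac12\|U(t)\|^2+\int_0^t\langle F,U\rangle\dd r.\label{eq:D}
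\end{align}
For a smooth solution of \eqref{eq:first}, $\PP_s^t(\eta)$ is the work $\int_s^t\int_\Omega\eta:\dot p$, and $[D]_s^t$ is the same work computed with $\eta=\tau$.

\begin{definition}\label{def:dyn}
A function $U=(v,\tau)\in C([0,T];H)$ is a \emph{dynamic solution} with parameter $\e$ and data $(\varrho,F)$ if the following hold for all $0\le s\le t\le T$.
\begin{itemize}
\item[1.] \emph{Yield condition}: $\tau(t)\in\K(t)$.
\item[2.] \emph{Balance of momentum}: $\int_s^t\tau\dd r\in\Sigma$, and
$$[v]_s^t=\e^{-1}\dv\int_s^t\tau\dd r+\int_s^tF'\dd r .$$
\item[3.] \emph{Maximum plastic work}: $\PP_s^t(\eta)\le[D]_s^t$ for every $\eta\in\T(s,t)$ such that $\eta(r)\in\K(r)$ on $[s,t]$.
\end{itemize}
\end{definition}

Condition 3 is the time integral of \eqref{eq:VI}. Hence every Lipschitz solution of \eqref{eq:VI} and of the first equation of \eqref{eq:first}, with $\tau(t)\in\Sigma\cap\K(t)$, is a dynamic solution.

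\begin{theorem}\label{thm:wp}
For every $\e>0$, all data $(\varrho,F)$ and every $U_0\in L^2\times\K(0)$, there is a unique dynamic solution with $U(0)=U_0$.
\end{theorem}

\begin{remark}\label{rem:rescale}
If $U$ is a dynamic solution with parameter $\e$, then $s\mapsto U(t_0+\e s)$ is a dynamic solution with parameter $1$. Its data are $\varrho(t_0+\e s)$ and $\e F(t_0+\e s)$, and its function \eqref{eq:D} is $D(t_0+\e s)-D(t_0)$.
\end{remark}

\subsection{Some estimates}

\begin{lemma}\label{lem:basic}
Let $U$ be a dynamic solution, and let $M\ge\|U(0)\|+\|F\|_{L^1}$. Then $D$ is nondecreasing, $\|U\|\le M$ and $0\le D\le M^2$. For $\eta\in\T(s,t)$,
\begin{equation}\label{eq:work}
|\PP_s^t(\eta)|\le\frac c\alpha\,[D]_s^t\qquad\text{if }\|Q\eta(r)\|_{L^\infty}\le c\text{ on }[s,t].
\end{equation}
For $Z=(z,\eta)\in W^{1,1}(s,t;\dom\A)$,
\begin{equation}\label{eq:identity}
\big[\langle U,Z\rangle\big]_s^t=\int_s^t\Big(\langle U,\dot Z-\e^{-1}\A Z\rangle+\langle F,Z\rangle\Big)\dd r-\PP_s^t(\eta).
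\end{equation}
\end{lemma}

\begin{proof}
Condition 3 with $\eta=0$ shows that $D$ is nondecreasing. The inequality $D\ge0$ and Gronwall's lemma give $\|U\|\le M$, and then $D\le M^2$. To obtain \eqref{eq:work}, test with $\pm\alpha\eta/c$. By condition 2, $v$ is absolutely continuous with values in the dual of $H^1_D$, so
$$\big[\langle v,z\rangle\big]_s^t=\int_s^t\Big(\langle v,\dot z\rangle-\e^{-1}\langle\tau,\CC\E z\rangle+\langle F',z\rangle\Big)\dd r .$$
Together with \eqref{eq:P}, this gives \eqref{eq:identity}.
\end{proof}

In the next lemma we allow $\varrho_i$ and $U_i$ to be right-continuous with finitely many jumps in $(0,T)$, provided that conditions 1--3 hold. The bound $\|U_i\|\le M$ is not affected.

\begin{lemma}\label{lem:compare}
For $i=1,2$, let $U_i$ be a dynamic solution with parameter $\e$ and data $(\varrho_i,F_i)$, and let $M\ge\|U_i(0)\|+\|F_i\|_{L^1}$. Suppose that there is $\delta_0>0$ such that $\|Q\varrho_1(r)-Q\varrho_2(r')\|_{L^\infty}\le\beta$ whenever $|r-r'|\le\delta_0$. Then, for all $t$,
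$$\frac12\big[\|U_1-U_2\|^2\big]_0^t\le\int_0^t\langle F_1-F_2,U_1-U_2\rangle\dd r+\frac{4\beta}\alpha M^2 .$$
\end{lemma}

\begin{proof}
Let $0<s<t<T$ be continuity points of both solutions. Let $k_\delta\ge0$ be an even mollifier supported in $(-\delta,\delta)$, with $\delta$ small, and let a superscript $\delta$ denote convolution with $k_\delta$ in time. If $a$ and $b$ are bounded, and continuous at $s$ and $t$, then
\begin{equation}\label{eq:moll}
\int_s^t\big(\langle a,\dot b^\delta\rangle+\langle b,\dot a^\delta\rangle\big)\dd r\to\big[\langle a,b\rangle\big]_s^t\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, the left side is the integral of $k_\delta'(r-r')\big(\langle a(r),b(r')\rangle+\langle b(r),a(r')\rangle\big)$ over $(s,t)\times\R$. The square $(s,t)^2$ contributes nothing, because $k_\delta'$ is odd. On $\{r'>t\}$ and on $\{r'<s\}$ the kernel is bounded in $L^1$ and concentrates at $(t,t)$ and $(s,s)$, with integrals $\frac12$ and $-\frac12$ respectively.

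By condition 2, $\tau_i^\delta\in\T(s,t)$ and $\e^{-1}\dv\tau_i^\delta=\dot v_i^\delta-(F_i')^\delta$. Put $\theta=\alpha/(\alpha+\beta)$. By Lemma~\ref{lem:scale} and convexity, $\theta\tau_2^\delta$ is admissible in condition 3 for $U_1$, and $\theta\tau_1^\delta$ is admissible for $U_2$. We add the two inequalities and apply \eqref{eq:moll} to the stresses and to the velocities. In the limit we get
$$\theta\Big(\int_s^t\big(\langle F_1,U_2\rangle+\langle F_2,U_1\rangle\big)\dd r-\big[\langle U_1,U_2\rangle\big]_s^t\Big)\le[D_1+D_2]_s^t .$$
The factor of $\theta$ is at most $4M^2$ in absolute value, and $1-\theta\le\beta/\alpha$. Replacing $\theta$ by $1$ and using \eqref{eq:D} gives the claimed inequality between $s$ and $t$. One-sided continuity extends it to $s=0$ and to every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}

Uniqueness follows from Lemma~\ref{lem:compare}, because $\beta$ can be taken arbitrarily small when $\varrho_1=\varrho_2$. We prove existence in two stages.

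\subsubsection{Constant forces}\label{sub:frozen}

Suppose that $\varrho$ does not depend on time, and write $\K=\K_\varrho$. For $v\in L^2$ and $\tau\in\Sigma\cap\K$, let $\B(v,\tau)$ be the set of pairs $(-\dv\tau,\zeta)\in H$ such that
$$\langle\zeta,\eta-\tau\rangle\le\langle v,\dv(\eta-\tau)\rangle\qquad\text{for all }\eta\in\Sigma\cap\K .$$
Adding two such inequalities shows that $\B$ is monotone. Given $(a,b)\in H$, let $\tau$ minimize $\|\tau-b\|^2+\|a+\dv\tau\|^2$ over $\Sigma\cap\K$, and put $v=a+\dv\tau$. The optimality condition says that $(a,b)-(v,\tau)\in\B(v,\tau)$. Hence $\B$ is maximal monotone.

The choice $\zeta=-\CC\E v$ shows that $\dom\B$ contains $H^1_D\times(\Sigma\cap\K)$. Moreover, $\Sigma\cap\K$ is dense in $\K$. To see this, take $\tau\in\K$, extend $\sigma=\varrho+\tau$ by zero, and let $\sigma_j$ be spatial mollifications of $\sigma$. Choose $\chi_j\in C_c^\infty(\Omega;[0,1])$ converging pointwise to $1$. Then $\chi_j(\sigma_j-\varrho)$ belongs to $\Sigma\cap\K$ and converges to $\tau$. Thus $\overline{\dom\B}=L^2\times\K$.

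The Lipschitz solutions of $\dot U+\e^{-1}\B U\ni F$ satisfy \eqref{eq:VI} and the first equation of \eqref{eq:first}, so they are dynamic solutions. Conditions 1--3 are preserved under uniform convergence of $U$ and $L^1$ convergence of $F$. By Subsection~\ref{sub:convex}, a dynamic solution exists for all $U_0\in L^2\times\K$ and $F\in L^1(0,T;H)$.

We note two facts about the case $F=0$ for later use. The solution at each time is a $1$-Lipschitz function of $U_0$. If $U_0\in\dom\B$, then $\tau$ is bounded in $\Sigma$ on $[0,\infty)$, because $\dv\tau=\e\dot v$.

\subsubsection{Variable forces}

Divide $[0,T]$ into intervals of length $h$, with nodes $t_j$. Let $\varrho_h=\varrho(t_j)$ on $[t_j,t_{j+1})$, the last interval being closed. We construct $U_h$ by solving the problem with constant forces on each interval. At each interior node we keep the velocity and replace the stress by its projection onto $\K(t_j)$ in $X$. This does not increase the distance from the stress to any point of $\K(t_j)$, which is precisely condition 3 across the node. Thus $U_h$ satisfies conditions 1--3 with data $(\varrho_h,F)$.

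Let $\beta_h$ be the largest increment of $m$ on an interval of length at most $3h$. For $h'\le h$, Lemma~\ref{lem:compare} gives $\|U_h-U_{h'}\|^2\le8\beta_hM^2/\alpha$ on $[0,T]$. Hence $U_h$ converges uniformly to some $U$. By Lemma~\ref{lem:scale}, the jumps of $U_h$ are at most $\beta_hM/\alpha$, so $U$ is continuous. Conditions 1 and 2 pass to the limit. If $\eta$ is admissible in condition 3 for $\varrho$, then $\alpha\eta/(\alpha+\beta_h)$ is admissible for $\varrho_h$. So condition 3 passes to the limit as well. \qed

\section{The slow loading limit}\label{sec:limit}

\subsection{The convergence theorem}

From now on, $U_\e=(v_\e,\tau_\e)$ is the dynamic solution with parameter $\e\in(0,1]$ and data $(\varrho,F_\e)$. We write $\sigma_\e=\varrho+\tau_\e$, and $D_\e$ for the function \eqref{eq:D}. We add one hypothesis.

\medskip
\noindent$(H_5)$ \textbf{Initial state.} We have $U_\e(0)\in L^2\times\K(0)$ and $U_\e(0)\to U_0$ in $H$.

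\medskip
By Lemma~\ref{lem:basic}, $U_\e$ and $D_\e$ are bounded independently of $\e$. The \emph{initial layer} $\widehat U$ is the dynamic solution on $[0,\infty)$ with parameter $1$, constant data $(\varrho(0),0)$, and $\widehat U(0)=U_0$.

\begin{theorem}\label{thm:main}
Assume $(H_1)$--$(H_5)$. Suppose that $QK$ is bounded, or that $U_0\in\C(0)$. Then the limit
$$W_0=\lim_{s\to+\infty}S(-s)\widehat U(s)$$
exists in norm and belongs to $\C(0)$. Let $W$ solve \eqref{eq:sweep} with $W(0)=W_0$, and put $R(s)=\widehat U(s)-S(s)W_0$. Then
\begin{equation}\label{eq:main}
\lim_{\e\to0}\ \sup_{0\le t\le T}\big\|U_\e(t)-S(t/\e)W(t)-R(t/\e)\big\|=0 .
\end{equation}
Moreover, $\sigma_\e$ converges weakly* in $L^\infty(0,T;X)$ to the mean stress of $W$. If $U_0\in\C(0)$, then $W_0=U_0$ and $R=0$.
\end{theorem}

Since $R(s)\to0$ as $s\to\infty$, this implies \eqref{eq:intro}.

\subsection{Comparison with modulated vibrations}

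The first lemma contains no term of order $1/\e$.

\begin{lemma}\label{lem:relative}
Let $U$ be a dynamic solution with parameter $\e$ and data $(\varrho,F)$, and put $V(r)=S(-r/\e)U(r)$. If $W\in W^{1,1}(s,t;H)$ and $W(r)\in\C(r)$ for all $r$, then
$$\frac12\big[\|V-W\|^2\big]_s^t\le\int_s^t\big\langle S(-r/\e)F-\dot W,\,V-W\big\rangle\dd r .$$
\end{lemma}

\begin{proof}
The operators $\int k_\delta(a)S(a)\dd a$ map $H$ into $\dom\A^2$, preserve each $\C(r)$, and converge strongly to the identity. We may therefore assume that $W\in W^{1,1}(s,t;\dom\A^2)$. Then $Z=(z,\eta)=S(r/\e)W$ satisfies $\dot Z-\e^{-1}\A Z=S(r/\e)\dot W$. By \eqref{eq:D} and \eqref{eq:identity},
$$\frac12\big[\|U-Z\|^2\big]_s^t=\int_s^t\big\langle F-S(r/\e)\dot W,\,U-Z\big\rangle\dd r+\PP_s^t(\eta)-[D]_s^t .$$
Since $\eta(r)\in\K(r)$, condition 3 gives the result.
\end{proof}

The second lemma shows how the shakedown constraint arises.

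\begin{lemma}\label{lem:trap}
Let $Y_k$ be uniformly bounded dynamic solutions with parameter $1$ on $[0,L_k]$, where $L_k\to\infty$. Denote their data by $(\varrho_k,F_k)$ and their functions \eqref{eq:D} by $D_k$. Suppose that, for some $t_*\in[0,T]$ and every $s\ge0$,
$$D_k(s)\to0,\qquad\int_0^s\|F_k\|\dd r\to0,\qquad\varrho_k(s)\to\varrho(t_*)\ \text{ in }X .$$
Then, for any real sequence $(a_k)$, every weak cluster point of $S(a_k)Y_k(0)$ lies in $\C(t_*)$.
\end{lemma}

\begin{proof}
After passing to a subsequence, we may assume that $Y_k(0)\weak Y$. For a constant $Z\in H^1_D\times\Sigma_c$, \eqref{eq:work} and \eqref{eq:identity} give
$$\langle Y_k(s)-Y_k(0),Z\rangle+\int_0^s\langle Y_k,\A Z\rangle\dd r\to0$$
locally uniformly in $s$. By Lemma~\ref{lem:core} and the uniform bound, the same holds for every $Z\in\dom\A$.

Let $P$ be the orthogonal projection onto a finite-dimensional subspace of $\dom\A$ that is invariant under $\A$. We have just shown that $PY_k(s)-PY_k(0)-\int_0^s\A PY_k\dd r\to0$ locally uniformly. By Gronwall's lemma, $PY_k(s)\to PS(s)Y$. The union of these subspaces is dense in $H$, so $Y_k(s)\weak S(s)Y$ for every $s\ge0$.

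The yield condition is preserved under weak limits. Hence $S(s)Y\in L^2\times\K(t_*)$ for all $s\ge0$, and then for all $s\in\R$ by \eqref{eq:recur}. Thus $Y\in\C(t_*)$. The points $S(a_k)Y$ lie in the weakly closed set $\C(t_*)$, and $S(a_k)(Y_k(0)-Y)\weak0$ by \eqref{eq:weaknull}. The claim follows.
\end{proof}

\begin{proposition}\label{prop:stable}
Assume $(H_1)$--$(H_5)$, and put $V_\e(t)=S(-t/\e)U_\e(t)$. Let $W$ be any solution of \eqref{eq:sweep}, and let $t_\e\ge0$ tend to $0$. Then
$$\limsup_{\e\to0}\ \sup_{t_\e\le t\le T}\|V_\e(t)-W(t)\|\le\limsup_{\e\to0}\|V_\e(t_\e)-W(0)\| .$$
Moreover, $U_\e^\perp\to0$ weakly* in $L^\infty(0,T;H)$.
\end{proposition}

\begin{proof}
Put $N=G-\dot W$ and $Z_\e(r)=S(r/\e)W(r)$. Since $G(r)$ is fixed by the group, Lemma~\ref{lem:relative} gives
\begin{equation}\label{eq:split}
\frac12\big[\|V_\e-W\|^2\big]_{t_\e}^t\le\int_0^T\langle N,V_\e-W\rangle^+\dd r+\int_{t_\e}^t\langle F_0^\perp,U_\e-Z_\e\rangle\dd r+C\e .
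\end{equation}
We show that both integrals tend to zero, uniformly in $t$.

\medskip
\emph{Step 1: The oscillating term.} Let $Z\in H^1_D\times\Sigma_c$ be constant. By \eqref{eq:work} and \eqref{eq:identity},
$$\Big|\int_s^t\langle U_\e,\A Z\rangle\dd r\Big|\le C_Z\,\e\qquad\text{for all }s\le t .$$
Differentiating $\langle Z_\e,Z\rangle=\langle W,S(-r/\e)Z\rangle$ gives the same bound for $Z_\e$. By Lemma~\ref{lem:core}, the vectors $\A Z$ are dense in $H_0^\perp$. Step functions with such values are therefore dense in $L^1(0,T;H_0^\perp)$. So, for every $\Phi$ in this space, $\int_s^t\langle\Phi,U_\e\rangle\dd r$ and $\int_s^t\langle\Phi,Z_\e\rangle\dd r$ tend to zero uniformly in $s$ and $t$. This disposes of the second integral in \eqref{eq:split}, and it proves the last assertion.

\medskip
\emph{Step 2: The constraint term.} By Helly's theorem, any sequence $\e\to0$ has a subsequence along which $D_\e$ converges pointwise to a nondecreasing function. If $r<T$ is a continuity point of the limit, then $D_\e(r+\e s)-D_\e(r)\to0$ for every $s\ge0$. By Remark~\ref{rem:rescale}, Lemma~\ref{lem:trap} applies to the functions $s\mapsto U_\e(r+\e s)$. It shows that all weak cluster points of $V_\e(r)$ lie in $\C(r)$. As $N(r)\in N_{\C(r)}(W(r))$, we obtain
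$$\langle N(r),V_\e(r)-W(r)\rangle^+\to0\qquad\text{for a.e. }r .$$
By dominated convergence, the first integral in \eqref{eq:split} tends to zero along the subsequence. The original sequence was arbitrary, so it tends to zero as $\e\to0$.
\end{proof}

\subsection{The initial layer}

\begin{proposition}\label{prop:layer}
Suppose that $QK$ is bounded. For every $U_0\in L^2\times\K(0)$, the function $S(-s)\widehat U(s)$ converges in norm to a point of $\C(0)$ as $s\to\infty$.
\end{proposition}

\begin{proof}
Write $V(s)=S(-s)\widehat U(s)$, and let $\PP$ and $D$ be associated with $\widehat U$. The function $D$ increases to a finite limit $D(\infty)$.

\medskip
\emph{Step 1: Weak convergence.} We use Opial's argument \cite{Op}. By Lemma~\ref{lem:relative}, $\|V(s)-Z\|$ is nonincreasing for every $Z\in\C(0)$. By Lemma~\ref{lem:trap}, applied to time translates of $\widehat U$, every weak cluster point of $V$ at infinity lies in $\C(0)$. If $Z$ and $Z'$ are two such points, then $\langle V(s),Z-Z'\rangle$ has a limit, which forces $Z=Z'$. Thus $V(s)\weak W_0\in\C(0)$.

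Both $V(s)$ and $W_0$ are $1$-Lipschitz functions of $U_0$. It is therefore enough to prove norm convergence for $U_0\in\dom\B$. In that case the stress component of $\widehat U$ is bounded in $\Sigma$; see \S\ref{sub:frozen}. Write
$$R(s)=\widehat U(s)-S(s)W_0=(a(s),b(s)).$$
Then $\|R\|$ is nonincreasing, and $R(s)\weak0$ by \eqref{eq:weaknull}. Choose $s_k$ for $W_0$ as in \eqref{eq:recur}. Then $\widehat U(s+s_k)\weak S(s)W_0$, so the stress component of $S(s)W_0$ is also bounded in $\Sigma$. Both stress components lie in $\K(0)$. Consequently,
\begin{equation}\label{eq:bbound}
\sup_{s\ge0}\big(\|b(s)\|_\Sigma+\|Qb(s)\|_{L^\infty}+\|b(s)\|_{L^q}\big)<\infty,\qquad q=2+\tfrac1n .
\end{equation}
The $L^q$ bound needs a proof only when $Q$ is the deviatoric projection. It then follows from \eqref{eq:necas}, because $\nabla\tr b=n(\dv b-\dv Qb)$ and $L^2\subset W^{-1,q}$.

The free motion $S(s)W_0$ satisfies the balance of momentum, and the expression \eqref{eq:P} vanishes for it. Both facts are clear for $W_0\in\dom\A$, and they extend by density. By subtraction, for $\eta\in\T(s,t)$,
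\begin{equation}\label{eq:Req}
[a]_s^t=\dv\int_s^tb\dd r,\qquad
\PP_s^t(\eta)=\int_s^t\big(\langle b,\dot\eta\rangle-\langle a,\dv\eta\rangle\big)\dd r-\big[\langle b,\eta\rangle\big]_s^t .
\end{equation}

\medskip
\emph{Step 2: The stress.} We claim that $\|b(s)\|\to0$. Since $b(s)\weak0$, it suffices to verify the Cauchy criterion. Let $s_k<t_k$ with $s_k\to\infty$, and put
$$b_k=b(t_k)-b(s_k),\qquad y_k=\int_{s_k}^{t_k}a\dd r,\qquad\mu_k=\E y_k-\CC^{-1}b_k .$$
We have to find a subsequence along which $\|b_k\|\to0$. Apply \eqref{eq:work} and \eqref{eq:Req} to time-independent fields $\eta\in C_c^\infty(\Omega;\M)$. This shows that $\mu_k$ is a measure, and that
$$|\mu_k|(\Omega)\le\alpha^{-1}\big(D(\infty)-D(s_k)\big)\to0 .$$
Hence $\E y_k$ is bounded in measure and tends to zero in distributions. After subtracting rigid displacements and passing to a subsequence, we may assume that $y_k\to0$ in $L^1$.

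Fix $\chi\in C_c^\infty(\Omega)$. On $\R^n$ we have
\begin{equation}\label{eq:local}
\chi b_k=\CC\E(\chi y_k)-\CC\lambda_k,\qquad\lambda_k=\chi\mu_k+y_k\odot\nabla\chi,\qquad|\lambda_k|(\R^n)\to0 .
\end{equation}
For $\zeta\in\R^n\setminus\{0\}$, let $\Pi(\zeta)$ be the projection of $\M$ onto $\{\xi:\xi\zeta=0\}$ that is orthogonal for the product $\CC^{-1}\xi:\xi'$. It annihilates the matrices $\CC(c\odot\zeta)$, $c\in\R^n$. The map $\xi\mapsto\xi\zeta$ is onto $\R^n$. Therefore $\Pi$ is smooth and homogeneous of degree zero, and
$$|\xi-\Pi(\zeta)\xi|\le C|\xi\zeta|/|\zeta| .$$
The associated Fourier multiplier, again denoted by $\Pi$, is bounded on $L^q(\R^n)$ and of weak type $(1,1)$; see \cite{St}.

The fields $\dv(\chi b_k)$ are bounded in $L^2$. So the part of $\chi b_k-\Pi(\chi b_k)$ with frequencies $|\zeta|>\Lambda$ has $L^2$ norm at most $C/\Lambda$. The Fourier transforms of $\chi b_k$ are uniformly bounded and tend to zero pointwise, because $b_k\weak0$. It follows that $\chi b_k-\Pi(\chi b_k)\to0$ in $L^2$.

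Now put $h_k=\Pi(\chi b_k)$. Mollify \eqref{eq:local}, apply $\Pi$, and let the mollification parameter tend to zero. The first term on the right is annihilated, so the weak type estimate gives
$$\mathcal L^n(\{|h_k|>l\})\le C|\lambda_k|(\R^n)/l\qquad\text{for all }l>0 .$$
By \eqref{eq:bbound}, $h_k$ is bounded in $L^q$. Splitting the integral at the level $l$, we obtain
$$\int_{\R^n}|h_k|^2\dd x\le Cl\,|\lambda_k|(\R^n)+Cl^{2-q}.$$
Letting $k\to\infty$ and then $l\to\infty$ gives $h_k\to0$ in $L^2$. Thus $b_k\to0$ in $L^2_{\rm loc}(\Omega)$, and the $L^q$ bound improves this to convergence in $X$.

\medskip
\emph{Step 3: The velocity.} Take $\eta(s)=\int_0^sb\dd r$. Then $\dv\eta(s)=a(s)-a(0)$, and $\|\eta(s)\|+\|Q\eta(s)\|_{L^\infty}\le Cs$. By \eqref{eq:Req},
$$\int_0^L\|a\|^2\dd s=\int_0^L\big(\|b\|^2+\langle a,a(0)\rangle\big)\dd s-\langle b(L),\eta(L)\rangle-\PP_0^L(\eta).$$
The first two terms on the right are $o(L)$, by Step 2 and because $a(s)\weak0$. Applying \eqref{eq:work} on $[0,\sqrt L]$ and on $[\sqrt L,L]$, we get
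$$|\PP_0^L(\eta)|\le C\sqrt L\,D(\infty)+CL\big(D(\infty)-D(\sqrt L)\big)=o(L).$$
Hence $\frac1L\int_0^L\|R\|^2\dd s\to0$. Since $\|R\|$ is nonincreasing, it tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $QK$ is bounded, $W_0$ is given by Proposition~\ref{prop:layer}. If $U_0\in\C(0)$, Lemma~\ref{lem:relative} with the constant function $U_0$ gives $\widehat U(s)=S(s)U_0$. In both cases $\|R(s)\|$ decreases to zero.

Fix $L>0$. By Remark~\ref{rem:rescale}, we can compare $s\mapsto U_\e(\e s)$ with $\widehat U$ on $[0,L]$ by means of Lemma~\ref{lem:compare}, with $\beta=m(\e L)-m(0)$. Since $\beta\to0$ and $\int_0^{\e L}\|F_\e\|\dd r\to0$, we find
$$\sup_{0\le s\le L}\|U_\e(\e s)-\widehat U(s)\|\to0 .$$
As $W$ is continuous at $0$, the supremum in \eqref{eq:main} taken over $[0,\e L]$ tends to zero. We also get $\|V_\e(\e L)-W_0\|\to\|R(L)\|$. By Proposition~\ref{prop:stable} with $t_\e=\e L$, the supremum over $[\e L,T]$ has upper limit at most $2\|R(L)\|$. Letting $L\to\infty$ proves \eqref{eq:main}.

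Finally, \eqref{eq:main} gives $P_0U_\e(t)\to P_0W(t)$ for every $t>0$, while $U_\e^\perp\to0$ weakly* by Proposition~\ref{prop:stable}. This proves the weak* convergence of $\sigma_\e$. \qed

\section{Validity of the quasistatic model}\label{sec:qs}

\subsection{Data close to equilibrium}

The next result needs no boundedness of $K$. The displacement is recovered from
$$y_\e(t)=\e^{-1}\int_0^tv_\e\dd r=[u_\e-w]_0^t .$$

\begin{theorem}\label{thm:prepared}
Assume $(H_1)$--$(H_5)$, and let $\sigma=\varrho+\tau$ be a quasistatic stress evolution. Then
\begin{equation}\label{eq:qs}
\limsup_{\e\to0}\ \sup_{0\le t\le T}\big(\|v_\e(t)\|^2+\|\sigma_\e(t)-\sigma(t)\|^2\big)\le\|U_0-(0,\tau(0))\|^2 .
\end{equation}
Suppose in addition that $U_0=(0,\tau(0))$ and $n\ge2$. Then every sequence $\e\to0$ has a subsequence along which $y_\e(t)\to y(t)$ in $L^1$ for all $t$. The function $y$ is absolutely continuous with values in $BD(\Omega)$ and, for a.e.\ $t$,
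\begin{equation}\label{eq:PR}
\langle\dot\sigma-\CC\E\dot w,\eta-\tau\rangle+\int_\Omega\dot y\cdot\dv\eta\dd x\ge0\qquad\text{for all }\eta\in\Sigma\cap\K(t)\text{ with }\dv\eta\in L^n .
\end{equation}
\end{theorem}

Inequality \eqref{eq:PR} is the stress--velocity form of the Prandtl--Reuss flow rule; see \cite{Jo,Su}.

\begin{proof}
By Proposition~\ref{prop:sweep}, $W=(0,\tau)$ solves \eqref{eq:sweep}, and its values are fixed by $S$. So \eqref{eq:qs} is Proposition~\ref{prop:stable} with $t_\e=0$.

Let now $U_0=(0,\tau(0))$. Then $U_\e\to W$ uniformly, and $D_\e$ converges uniformly to the function $D$ given by $D(0)=0$ and $\dot D=\langle F_0''-\dot\tau,\tau\rangle$. For a constant $\eta\in\Sigma_c$, \eqref{eq:P} and \eqref{eq:work} give
$$\big|\langle[y_\e]_s^t,\dv\eta\rangle\big|\le C\gamma_\e(s,t)\|\eta\|_{L^\infty},\qquad
\gamma_\e(s,t)=[D_\e]_s^t+\big\|[\tau_\e]_s^t\big\|+\int_s^t\|F_0''\|\dd r .$$
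Thus $[y_\e]_s^t\in BD(\Omega)$. By Green's formula and \eqref{eq:BD}, its norm is at most $C\gamma_\e(s,t)$. There is $h\in L^1(0,T)$ such that $\lim_\e\gamma_\e(s,t)\le\int_s^th\dd r$ for all $s\le t$. A diagonal argument over rational times now gives a subsequence for which $y_\e(t)\to y(t)$ for every $t$, strongly in $L^1$ and weakly in $L^{n/(n-1)}$. The limit satisfies $\|[y]_s^t\|_{BD}\le C\int_s^th\dd r$. In particular, $y$ is a.e.\ differentiable in the reflexive space $L^{n/(n-1)}$.

Let $t<T$ be a Lebesgue point of $F_0''$, $\dot\varrho$ and $\dot\tau$ at which $y$ is differentiable. Take $\eta$ as in \eqref{eq:PR} and $0<\theta<1$. By Lemma~\ref{lem:scale}, the constant field $\theta\eta$ is admissible in condition 3 on $[t,t+\delta]$ if $\delta$ is small. Let $\e\to0$, divide by $\delta$, and let $\delta\to0$. We obtain
$$\theta\langle F_0''-\dot\tau,\eta\rangle-\theta\int_\Omega\dot y\cdot\dv\eta\dd x\le\langle F_0''-\dot\tau,\tau\rangle .$$
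Since $F_0''-\dot\tau=\CC\E\dot w-\dot\sigma$, letting $\theta\to1$ gives \eqref{eq:PR}.
\end{proof}

\subsection{Arbitrary data}

We call a mode $\phi$ \emph{bounded} if $Q\CC\E\phi\in L^\infty$.

\begin{theorem}\label{thm:criterion}
Assume $(H_1)$ and $(H_2)$, and suppose that $QK$ is bounded.
\begin{itemize}
\item[(a)] Suppose that there is no bounded mode. Then, for all data satisfying $(H_3)$--$(H_5)$, there is a quasistatic stress evolution $\sigma$ such that $\|v_\e\|+\|\sigma_\e-\sigma\|\to0$ locally uniformly in $(0,T]$.
\item[(b)] Suppose that $\Gamma_D=\partial\Omega$ and that $\phi$ is a bounded mode. Then there is a matrix $\xi$ with the following property. Take $T=1$, $\varrho=0$, $w(t,x)=t(\CC^{-1}\xi)x$ and $U_\e(0)=(\delta\phi,0)$, with $\delta>0$ sufficiently small. Then the weak* limit of $\sigma_\e$ is not a quasistatic stress evolution.
\end{itemize}
\end{theorem}

If $\Gamma_D=\partial\Omega$ is smooth, every mode is bounded by elliptic regularity, and (b) applies. The proof uses two lemmas.

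\begin{lemma}\label{lem:mode}
Let $Z\in\C(t)\setminus H_0$, and write $P_0Z=(0,\bar\tau)$. Then there is a mode $\phi$ such that $\bar\tau\pm\CC\E\phi\in\K(t)$.
\end{lemma}

\begin{proof}
Let $\tau(s)$ be the stress component of $S(s)Z$. Choose a frequency $\omega>0$ at which $Z$ has a nonzero component. The spectral decomposition shows that, for one of the functions $c(s)=\cos\omega s$ and $c(s)=\sin\omega s$, the averages $\frac1L\int_0^Lc(s)\tau(s)\dd s$ converge to $\CC\E\phi$ for some mode $\phi$. Take $L$ to be a multiple of $2\pi/\omega$. The weights $(1\pm c)/L$ are then probability densities on $(0,L)$. The corresponding averages of $\tau$ lie in $\K(t)$ and converge to $\bar\tau\pm\CC\E\phi$.
\end{proof}

\begin{lemma}\label{lem:dev}
Suppose that $\Gamma_D=\partial\Omega$, or that the matrix $B=\CC^{-1}\mathrm I$ is invertible. Then $Q\CC\E\phi\ne0$ a.e.\ for every mode $\phi$.
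\end{lemma}

\begin{proof}
By analyticity it suffices to exclude $Q\CC\E\phi\equiv0$. This is immediate if $Q$ is the identity. Otherwise $n\ge2$, and we suppose that $\CC\E\phi=\pi\mathrm I$. Then $\omega^2\phi=-\nabla\pi$, so $\nabla\phi=\E\phi=\pi B$. Hence $B_{ij}\partial_k\pi=B_{ik}\partial_j\pi$. If $B$ is invertible, contraction with $B^{-1}$ gives $(n-1)\nabla\pi=0$, so $\phi=0$. If $B$ is singular, a directional derivative of $\phi$ vanishes identically. In this case $\phi\in H^1_0$ by assumption, so again $\phi=0$. Both cases contradict the definition of a mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a) Since $QK$ is bounded, any mode given by Lemma~\ref{lem:mode} would be bounded. Hence $\C(t)\subset H_0$ for all $t$. The claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:sweep}.

(b) Let $\xi$ be an extreme point of the compact convex set $QK$. Constant fields belong to $\Sigma_0$, so $G=(0,\xi)$. The quasistatic stress evolution starting from $0$ is $t\mapsto t\xi$. The set $\C=\C(t)$ does not depend on $t$. The free motion starting from $U_0=(\delta\phi,0)$ has stress $\delta\omega^{-1}\sin(\omega s)\,\CC\E\phi$, so $U_0\in\C$ for small $\delta$. By Theorem~\ref{thm:main}, $\sigma_\e$ converges weakly* to the mean stress $\bar\sigma$ of the solution $W$ with $W(0)=U_0$.

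Suppose that $\bar\sigma$ is a quasistatic stress evolution. As $\bar\sigma(0)=0$, we must have $\bar\sigma(t)=t\xi$. Then $G-\dot W=-\dot W^\perp$ is orthogonal to $H_0$, and
$$\frac12\frac{\mathrm d}{\mathrm dt}\|W^\perp-U_0\|^2=\langle G-\dot W,U_0-W\rangle\le0 .$$
Therefore $W^\perp\equiv U_0$, and $W(1)=(\delta\phi,\xi)$ belongs to $\C$. This means in particular that $\xi\pm\delta\omega^{-1}Q\CC\E\phi\in QK$ a.e. Since $\xi$ is an extreme point, this contradicts Lemma~\ref{lem:dev}.
\end{proof}

The two lemmas also give the softening property stated in the introduction.

\begin{corollary}
Let $n\ge2$, let $\CC$ be isotropic, and let $K=\{\xi:|Q\xi|\le k\}$ be the von Mises cylinder. If $W$ solves \eqref{eq:sweep} and $W^\perp(t)\ne0$, then $|Q\bar\sigma(t)|<k$ a.e.\ in $\Omega$.
\end{corollary}

\begin{proof}
Here $\CC^{-1}\mathrm I$ is a positive multiple of $\mathrm I$. By Lemmas~\ref{lem:mode} and~\ref{lem:dev}, $Q\bar\sigma(t)$ is a.e.\ the midpoint of two distinct points of the closed ball of radius $k$.
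\end{proof}

We next show that case (a) of Theorem~\ref{thm:criterion} occurs.

\begin{proposition}
Let $\Omega$ be the unit ball of $\R^n$, with $n\ge2$. There is a nonempty relatively open set $\Gamma_D\subset\partial\Omega$ for which no mode is bounded.
\end{proposition}

\begin{proof}
Let $(x_j)_{j\ge1}$ be dense in $\partial\Omega$, and let $\kappa>0$. Points have zero capacity, so there are functions $\psi_j\in C_c^\infty(\R^n;[0,1])$, equal to $1$ on open balls $B_j$ centered at $x_j$, with $\|\psi_j\|_{H^1}\le\kappa2^{-j}$. Put
$$\Gamma_D=\partial\Omega\cap\bigcup_jB_j,\qquad\psi=\Big(1-\sum_j\psi_j\Big)^+ .$$
The trace of $\psi$ is nonnegative and vanishes on $\Gamma_D$. Since $\|\psi-1\|_{H^1(\Omega)}\le\kappa$, we can fix $\kappa$ so that this trace is not identically zero.

Suppose that $\phi$ is a bounded mode, and put $\eta=\CC\E\phi$. If $\phi\in L^q$ with $2\le q<\infty$, then \eqref{eq:necas} and the equation $\dv\eta=-\omega^2\phi$ give $\eta\in L^q$. Hence $\phi\in W^{1,q}$. Iterating with the Sobolev embedding, we find that $\phi$ is continuous on $\overline\Omega$. It vanishes on the dense set $\Gamma_D$, and therefore on all of $\partial\Omega$. Thus $\phi$ is a Dirichlet eigenfunction of a strongly elliptic system with constant coefficients in a ball, and it is analytic up to the boundary \cite{MN}.

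The field $z=\psi\,\eta x$ belongs to $H^1_D$. As $\eta\in\Sigma$, Green's formula gives $\int_{\partial\Omega}\psi|\eta\nu|^2\dd\mathcal H^{n-1}=0$. So $\eta\nu$ vanishes on a subset of the sphere of positive measure, and on the whole sphere by analyticity. On $\partial\Omega$ we have $\nabla\phi=c\otimes\nu$ for some vector field $c$, and $\CC(c\odot\nu):(c\odot\nu)=\eta\nu\cdot c=0$. Hence $c=0$. The extension of $\phi$ by zero therefore solves the elliptic system in $\R^n$. It is analytic and compactly supported, so $\phi=0$, a contradiction.
\end{proof}

\subsection{A vibrating bar}

In one dimension the limit problem can be solved explicitly. Take $\Omega=(0,1)$, $\Gamma_D=\{0,1\}$, $\CC=1$, $K=[-1,1]$, $\varrho=0$ and $w(t,x)=tx$. Identify $(v,\tau)\in H$ with the $2$-periodic function $\gamma$ defined by
$$\gamma(\pm x)=\tau(x)\pm v(x),\qquad0<x<1 .$$
Then $\|(v,\tau)\|^2=\frac12\int_{-1}^1\gamma^2\dd x$, and $S(s)\gamma=\gamma(\cdot+s)$. The stress of the free motion is $\frac12(\gamma(s+x)+\gamma(s-x))$. The pairs $(s+x,s-x)$ cover $(\R/2\mathbb Z)^2$ up to a null set. Hence $\C=\{\gamma:|\gamma|\le1\text{ a.e.}\}$. The forcing $G$ is the constant function $1$, so the solution of \eqref{eq:sweep} starting from $\gamma_0\in\C$ is
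$$\gamma(t,x)=\min\{\gamma_0(x)+t,\,1\}.$$

Let the bar be initially unstressed, with velocity $v_\e(0)=\delta\sin\pi x$, where $0<\delta\le1$. By Theorem~\ref{thm:main}, $\sigma_\e$ converges weakly* to
$$\bar\sigma(t)=\frac12\int_{-1}^1\min\{t+\delta\sin\pi x,\,1\}\dd x,$$
whereas the quasistatic stress is $\min\{t,1\}$. The vibrating bar begins to yield at the elongation $1-\delta$. At elongation $1$ it carries the mean stress $1-\delta/\pi$. The vibration is extinct at the elongation $1+\delta$, and from then on the two models agree.

\end{document}
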